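\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of height-localised monotonicity]{A short proof of height-localised
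monotonicity for Legendrian mean curvature flow in Sasakian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the height-localised almost monotonicity formula of Chang, Qiu
and Zhang for Legendrian mean curvature flow in a compact Sasakian manifold, including the
sheet count and the clearing-out property of its density. The proof consists of calculus
in one chart and Gronwall's lemma. It needs neither a previously established area ratio
bound nor a monotonicity formula for the square of the Legendrian angle, and it improves
the error term to a constant. As an application, we derive their description of the weak
tangent flows, as finite unions of lifted Lagrangian cones, from a single time slice.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{The problem}
Huisken's monotonicity formula \cite{Hui} says that the Gaussian-weighted area cannot
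increase along the mean curvature flow in Euclidean space. Chang, Qiu and Zhang \cite{CQZ}
recently found a version for the Legendrian mean curvature flow whose kernel is localised
along the Reeb field as well as across it. They have since used this kernel for local
regularity \cite{CQZ2} and for ancient solutions \cite{CQZ3}. Our purpose is to prove
their theorem by a short and self-contained argument.

We work throughout under the two general hypotheses of \cite{CQZ}.
\begin{enumerate}
\item[(S)] $(M^{2n+1},\eta,\xi,\Phi,g)$ is compact and Sasakian.
\item[(F)] $F\colon\Sigma\times[0,T)\to M$, $T<\infty$, is a smooth family of Legendrian
immersions of a closed $n$-manifold, and for a smooth function $\theta$ and a constant $K$,
\[
H=\Phi\nabla\theta,\qquad \partial_tF=H-2\theta\xi,\qquad
(\partial_t-\Delta)\theta=(K+2)\theta .
\]
\end{enumerate}
The function $\theta$ is the \emph{Legendrian angle}, and the maximum principle gives a
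bound $|\theta|\le C_\theta$. Up to a motion along $\xi$, these hypotheses include the flow
of Smoczyk \cite{Smo} when $M$ is $\eta$-Einstein and the mean curvature form is exact.

Fix a centre $(q,t_*)$ and write $\tau=t_*-t$. Let $(w,z)\in\CC^n\times\R$ be contact
normal coordinates at $q$, and let $\psi$ be the cut-off of this chart
(Section~\ref{subsec:charts}). Fix $0<a<\frac1{32}$ and put
\begin{gather*}
f=\frac{|w|^2}{16},\qquad \rho=\rho_{q,t_*}=(4\pi\tau)^{-n/2}e^{-f/\tau},\qquad
\cS=H+\frac{(\overline\nabla f)^\perp}{\tau},\\
a_K(\tau)=4\int_0^\tau e^{(K+2)r}\,dr,\qquad u=z-a_K(\tau)\theta,\qquad v=\frac u\tau,
\qquad \chi(v)=e^{-av^2}.
\end{gather*}
The kernel of \cite{CQZ} and its defect are
\[
\rho^\chi=\chi(v)\,\rho,\qquad
D^\chi=\frac{|v\chi'(v)|}{\tau}+(\chi+16\chi'')(v)\,|\cS|^2\ \ge\ 0 .
\]
In the Heisenberg group $\Hn$ this kernel is exactly monotone. In $M$ the curvature, the
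cut-off and the constant $K+2$ produce errors, and the problem is to control them up to the
singular time.

\subsection{Main results}
By \emph{the data} we mean $n$, $a$, $K$, $C_\theta$, $T$, the immersion $F_0$ and the
Sasakian manifold, with its charts and cut-off. The area measure of $F_t$ is $\mu_t$, and
$\Theta^\chi(\sigma)=\int\psi\rho^\chi\,d\mu_{t_*-\sigma}$ is the localised density.

\begin{mainthm}[Almost monotonicity with a constant error]\label{thm:A}
Assume (S), (F). There are $\tau_0,C,R,c_{\rm cl}>0$, determined by the data, such that the
following statements hold for all $q\in M$ and $t_*\in(0,T]$.
\begin{enumerate}[(i)]
\item On the interval $0<\tau\le\min\{\tau_0,t_*\}$,
\begin{equation}\label{eq:main}
\frac d{dt}\int\psi\rho^\chi\,d\mu_t\le-\frac34\int\psi D^\chi\rho\,d\mu_t+C .
\end{equation}
The functions $\int\psi D^\chi\rho\,d\mu_t$ and $\tau^2\int\psi|H|^2\rho\,d\mu_t$ are
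integrable on this interval, and $\Theta^\chi(\sigma)$ has a finite limit as $\sigma\to0$.
\item If $t_*<T$, this limit is $\#F_{t_*}^{-1}(q)$, and
$\Theta^\chi(\sigma)\ge\#F_{t_*}^{-1}(q)-C\sigma$ for $0<\sigma\le\min\{\tau_0,t_*\}$.
\item Let $t_*<T$ and $0<\sigma\le\min\{\tau_0,t_*,1/(4C)\}$. If
$\mu_{t_*-\sigma}(\{f<R\sigma,\ |z|<R\sigma\})\le c_{\rm cl}\sigma^{n/2}$, then
$q\notin F_{t_*}(\Sigma)$.
\end{enumerate}
\end{mainthm}

The three parts are proved in Proposition~\ref{prop:mono}, Lemma~\ref{lem:density} and
Lemma~\ref{lem:clearing}. They contain \cite[Theorem~A]{CQZ}, with $R_*^2=Z_*=R$. The error
in \eqref{eq:main} is there the larger quantity $C(1+\tau^2\int\psi|H|^2\rho\,d\mu_t)$.

We also give a shorter proof of the principal application, \cite[Theorem~B]{CQZ}. Let
$p\in M$ and $\lambda_i\to\infty$. In the chart of $p$, the rescaled position and the angle
at the time $T+\lambda_i^{-2}s$ are recorded by the measure
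\[
\fm^i_s=(\lambda_iw,\ \lambda_i^2z,\ \theta)_\#\big(\lambda_i^n\mu_{T+\lambda_i^{-2}s}\big)
\quad\text{on }\Hn\times\R=\CC^n\times\R\times\R .
\]
We give $\CC^n$ the metric $g_0=\frac14|dw|^2$.

\begin{mainthm}[Weak tangent flows]\label{thm:B}
Assume (S), (F). There are a subsequence, numbers $\bar\theta_1<\dots<\bar\theta_N$ in
$[-C_\theta,C_\theta]$, and nonzero stationary integral Lagrangian cones
$\cC_1,\dots,\cC_N$ in $\CC^n$ with vertex $0$, where $N\ge0$ is bounded in terms of the
data, such that
\begin{equation}\label{eq:B}
\fm^i_s\rightharpoonup\sum_{j=1}^N\|\cC_j\|\otimes\delta_{4|s|\bar\theta_j}\otimes
\delta_{\bar\theta_j}\qquad\text{for every }s<0 .
\end{equation}
The marginals on $\Hn$ converge to the weight of $\sum_j\cC_j\times\{4|s|\bar\theta_j\}$,
which is a stationary Legendrian integral varifold. The measure
$\nu_{p,T}=\sum_j\Theta(\cC_j,0)\,\delta_{\bar\theta_j}$, formed with the vertex densities,
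is the same for all sequences $\lambda_i$. When $\Sigma$ is orientable, every $\cC_j$ is the
sum of the varifolds of finitely many special Lagrangian cones.
\end{mainthm}

The proof is in Section~\ref{sec:weak}. The further applications in \cite{CQZ}, to Type~I
singularities and to curves, are not treated here.

\subsection{Relation to the original proof}
The kernel, the charts and the algebra that produces $D^\chi$ are taken from \cite{CQZ},
where the charts and the underlying model identities are credited to Chang, Wu and Zhang
\cite{CWZ}. We reprove what we need and use no result of either paper. Two of the main
inputs of the original proof of Theorem~\ref{thm:A} turn out to be unnecessary.

\emph{The area ratio bound.} The errors in \cite{CQZ} are integrated by means of a projected
area ratio bound \cite[Lemma~2.4]{CQZ}. That bound is imported from \cite{CWZ} through a
comparison of charts. It rests on an isometric embedding of $M$, an area bound in geodesic
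balls and a further localised monotonicity formula. We replace this chain by the pointwise
inequality \eqref{eq:young}, which absorbs the curvature error and the cut-off error together.
It bounds one Gaussian moment, and that moment controls every error and every tail.

\emph{The monotonicity formula for $\theta^2$.} In \cite{CQZ} the gradient of $u$ is compared
with $4\tau\Phi\cS$. The difference contains $H$, and it is controlled by a second almost
monotone quantity \cite[Proposition~3.4]{CQZ}. We compare $\nabla u$ with
$a_K(\tau)\Phi\cS$ instead. Then $H$ cancels, as \eqref{eq:cancel} shows, and the
difference is bounded in terms of position and time alone. This also gives the constant error.

For Theorem~\ref{thm:B} we use $u$ in place of $z$ as a coordinate. The rescaled measures are
then asymptotically independent of time, so one slice determines the whole limit. On that
slice we cut by height, angle and phase at once. This removes the selection of a subsequence
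by Helly's theorem, G\"unther's perturbation theorem for isometric embeddings, and the
separate compactness theorem of \cite[Appendix~A]{CQZ}.

\subsection{Relation to other work}
Bounding a curvature error by an integrable multiple of the Gaussian integral, plus a
multiple of the total area, is an idea of Hamilton \cite{Ham}. In \eqref{eq:young} we combine
it with the standard device of a high power of a cut-off. The weighted form
\eqref{eq:weighted} of Huisken's computation goes back to Ecker and Huisken \cite{EH}.
Several ideas are due to Neves \cite{Nev} in the Lagrangian case: the caloric function $u$
and the time independence of its limit, the weight $\theta^2$, the cutting along level sets
of the angle, and the uniqueness argument for the limit angles. In this paper the weight
$\theta^2$ is needed only for Theorem~\ref{thm:B}.

\subsection{Organisation}
Section~\ref{sec:setting} constructs the charts and computes the evolution of $\rho$ and $v$.
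Section~\ref{sec:mono} completes the proof of Theorem~\ref{thm:A}, and
Section~\ref{sec:weak} deduces Theorem~\ref{thm:B}.

\section{Conventions and local geometry}\label{sec:setting}

This section contains the pointwise facts about the flow in a chart. Our sign convention is
$d\eta=2g(\cdot,\Phi\,\cdot)$. The symbol $\overline\nabla$ refers to $g$, the symbols $\nabla$
and $\Delta$ refer to the induced metric, and $\square=\partial_t-\Delta$. Functions on $M$ are
pulled back by $F$ without change of notation. Unless we say otherwise, the constants $C$ and
those in $O(\cdot)$ depend only on the data.

The velocity is normal and $H\perp\xi$, so $\partial_t\,d\mu_t=-|H|^2d\mu_t$. Hence
$\mu_t(\Sigma)\le\mu_0(\Sigma)$, and integration by parts gives
\begin{equation}\label{eq:weighted}
\frac d{dt}\int\gamma\rho\,d\mu_t=\int\big[\rho\,\square\gamma
+\gamma\,(\partial_t+\Delta-|H|^2)\rho\big]\,d\mu_t
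\end{equation}
for every smooth function $\gamma$ supported in the domain of $\rho$.

\subsection{Contact normal charts}\label{subsec:charts}
On $\CC^n=\R^{2n}$ let $J$ be the complex structure with $J\partial_{x_j}=-\partial_{y_j}$, let
$\fr$ be the position vector field, and put $\overline\beta=g_0(\fr,J\,\cdot)$.

\begin{lemma}\label{lem:charts}
There is a box $\cQ=\{|w|<r_0,\ |z|<z_0\}$ such that each $q\in M$ is the origin of a chart
$(w,z)\colon U_q\to\cQ$ with the following properties.
\begin{enumerate}[(a)]
\item $\xi=2\partial_z$, $\eta=\frac12dz+\beta$, $g=h+\eta\otimes\eta$ and
$dw\circ\Phi=J\circ dw$, where $\beta$ is a $1$-form and $h$ is a K\"ahler metric on
$\{|w|<r_0\}$.
\item $h\ge\frac12g_0$, and $h$ and $\beta$ are bounded in every $C^k$, uniformly in $q$.
\item $\beta(\fr)=0$, $h=g_0+O(|w|^2)$ and $\beta=\overline\beta+O(|w|^3)$.
\end{enumerate}
\end{lemma}
\begin{proof}
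Charts with (a) exist near every point, because the Reeb foliation is transversally K\"ahler
\cite[Chapter~7]{BG}. Cover $M$ by compact subsets of finitely many of them, and let $q$ lie in
one of these subsets. Translate $q$ to the origin, and make $h(0)=g_0$ by a complex linear map.
Since $h$ is K\"ahler, the holomorphic change $w^k\mapsto w^k+\frac12\Gamma^k_{ij}(0)w^iw^j$
removes its Christoffel symbols at $0$, so that $h=g_0+O(|w|^2)$. Finally replace $z$ by
$z+2\int_0^1\beta_{rw}(w)\,dr$. By the homotopy formula, the new $\beta$ is
\[
\int_0^1r\,(d\beta)_{rw}(w,\cdot)\,dr=\int_0^12r\,h_{rw}(w,J\,\cdot)\,dr
=\overline\beta+O(|w|^3),
\]
and it annihilates $\fr$. These changes preserve (a). Their derivatives, and the inverses of their
differentials at the origin, are bounded uniformly in $q$. The inverse function theorem therefore
provides a box of fixed size on which (b) holds.
\end{proof}

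Any family of charts with these properties may be used below. The Heisenberg group $\Hn$ is
$\CC^n\times\R$ with the structure (a) for $h=g_0$ and $\beta=\overline\beta$. Fix
$\zeta\in C^\infty_c(\cQ,[0,1])$ equal to $1$ on $\frac12\cQ$, and put $\psi=\zeta^2$.

If $\gamma$ is a fixed smooth function on $\overline\cQ$, then
$\square\gamma=-2\theta\,\xi\gamma-\tr_\Sigma\overline\nabla^2\gamma$ along the flow. Thus by (b)
\begin{equation}\label{eq:cutoff}
|\nabla\gamma|+|\square\gamma|\le C\|\gamma\|_{C^2}.
\end{equation}

The map $w$ is a Riemannian submersion onto $h$, and $F_t$ is horizontal. So $w\circ F_t$ is an
isometric Lagrangian immersion for $h$, with mean curvature $dw(H)$. We identify horizontal
vectors with their projections. Then (F) gives
\begin{equation}\label{eq:projected}
\partial_tw=H=J\nabla\theta,\qquad dz=-2\beta\ \text{ on }T\Sigma,\qquad
\partial_tz=-2\beta(H)-4\theta .
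\end{equation}

Finally, fix $t<T$ and a compact set $\cK\subset\cQ$. Let $x_0\in\Sigma$ be mapped into $\cK$ at the
time $t$, and let $x$ be geodesic normal coordinates on $\Sigma$ about $x_0$. Taylor's theorem gives
\begin{equation}\label{eq:taylor}
w(x)=w(x_0)+Lx+O(|x|^2),\qquad |w(x)-w(x_0)|\ge c|x|\qquad\text{for }|x|<r,
\end{equation}
where $L$ is a linear isometry onto a Lagrangian plane for $h_{w(x_0)}$. Here $c,r>0$ and the
implied constant may depend on $F_t$ and $\cK$. By (b), they do not depend on $q$ or $x_0$.

\subsection{The evolution of the Gaussian and of the height}
We measure all errors by the single weight
\[
P=1+f/\tau .
\]

\begin{lemma}\label{lem:evolution}
For $0<\tau\le2T$, on $F_t^{-1}(U_q)$,
\begin{gather}
(\partial_t+\Delta-|H|^2)\rho=\big(-|\cS|^2+O(P^2)\big)\rho,\label{eq:rho}\\
\square u=O(|w|^2),\qquad \square v=\frac v\tau+O(P),\qquad
\nabla v=\big(4+O(\tau)\big)J\cS+O(P).\label{eq:v}
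\end{gather}
\end{lemma}
\begin{proof}
Let $X=\overline\nabla f$ and $Y$ be the $h$-duals of $df$ and $-2\beta$. By
Lemma~\ref{lem:charts}, $X=\frac12\fr+O(|w|^3)$ and $Y=2J\fr+O(|w|^3)$, these expansions may be
differentiated, and the Christoffel symbols of $h$ are $O(|w|)$. Hence
\[
\nabla^hX=\tfrac12I+O(|w|^2),\quad \nabla^hY=2J+O(|w|^2),\quad |X|^2=f+O(|w|^4),\quad
Y=4JX+O(|w|^3).
\]
For any vector field $Z$ on the base, $\dv Z^\top=\tr_\Sigma\nabla^hZ+\langle Z,H\rangle$. Applying
this to $\nabla f=X^\top$, and using $\partial_tf=\langle X,H\rangle$, we obtain Huisken's identity
\[
\frac{(\partial_t+\Delta-|H|^2)\rho}{\rho}=-|\cS|^2+\frac{n/2-\tr_\Sigma\nabla^hX}{\tau}
+\frac{|X|^2-f}{\tau^2},
\]
which proves \eqref{eq:rho}.

By \eqref{eq:projected}, $\nabla z=Y^\top$ and $\partial_tz=\langle Y,H\rangle-4\theta$. Also
$\square(a_K\theta)=-4\theta$, because $a_K'=4+(K+2)a_K$. As $J$ is skew, it follows that
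$\square u=-\tr_\Sigma\nabla^hY=O(|w|^2)$, and this gives the formula for $\square v$. Since $J$
exchanges the tangent and normal spaces, and $\nabla\theta=-JH$,
\begin{equation}\label{eq:cancel}
\nabla u=4JX^\perp+a_KJH+O(|w|^3)=a_KJ\cS+\Big(4-\frac{a_K}{\tau}\Big)JX^\perp+O(|w|^3).
\end{equation}
Divide by $\tau$, and use $a_K/\tau=4+O(\tau)$ and $|w|<r_0$.
\end{proof}

\section{Almost monotonicity and the contact density}\label{sec:mono}

We now prove Theorem~\ref{thm:A}. We first bound the integral of $P^2\rho$, and then show that
the error in the monotonicity formula is pointwise at most $CP^2\rho$.

\subsection{A Gaussian moment bound}

\begin{proposition}\label{prop:moment}
For $q\in M$ and $0\le t<t_*\le T$,
\[
\int_{\spt\psi}P^2\rho\,d\mu_t\le C,\qquad
\int_0^{t_*}\!\!\int\psi|\cS|^2\rho\,d\mu_t\,dt\le C .
\]
\end{proposition}
\begin{proof}
Fix $\phi\in C^\infty_c(\cQ,[0,1])$ equal to $1$ on $\spt\psi$. We allow any centre time
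$t_*\in(0,2T]$, and put $I(t)=\int\phi^{2n+2}\rho\,d\mu_t$ for $0\le t<\min\{t_*,T\}$. By
\eqref{eq:cutoff}, $|\square\phi^{2n+2}|\le C\phi^{2n}$. So \eqref{eq:weighted} and \eqref{eq:rho} give
\[
I'+\int\phi^{2n+2}|\cS|^2\rho\,d\mu_t\le C\int\phi^{2n}P^2\rho\,d\mu_t .
\]
Distinguishing the cases $\phi^2\ge\tau^{1/2}P^2$ and $\phi^2<\tau^{1/2}P^2$, we see that
\begin{equation}\label{eq:young}
\phi^{2n}P^2\le\tau^{-1/2}\phi^{2n+2}+\tau^{n/2}P^{2n+2}.
\end{equation}
The function $\tau^{n/2}P^{2n+2}\rho=(4\pi)^{-n/2}P^{2n+2}e^{1-P}$ is bounded. Therefore
\begin{equation}\label{eq:gronwall}
I'+\int\psi|\cS|^2\rho\,d\mu_t\le C\tau^{-1/2}I+C\mu_0(\Sigma).
\end{equation}

To bound $I(0)$, take $c$ and $r$ from \eqref{eq:taylor} for $t=0$ and $\cK=\spt\phi$, and cover
$\Sigma$ by finitely many closed sets $V$ of diameter less than $r$. If $x_0$ minimises $|w|$ on the
part of $V$ mapped into $\cK$, then $2|w(x)|\ge|w(x)-w(x_0)|\ge c|x|$ on that part. So $V$
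contributes at most $C\int_{\R^n}\tau^{-n/2}e^{-c^2|x|^2/(64\tau)}dx$, which does not depend on the
centre. Thus $I(0)\le C$.

Since $\tau^{-1/2}$ is integrable, Gronwall's lemma yields $I\le C$. Integrating
\eqref{eq:gronwall} then proves the second estimate. For the first, note that
$P^2\rho_{q,t_*}\le C\rho_{q,t_*+\tau}$ at the time $t$, and use the bound $I\le C$ for the centre
time $t_*+\tau\le2T$.
\end{proof}

\subsection{The monotonicity formula}
Write $\chi$ for $\chi(v)$. By \eqref{eq:weighted},
\[
\frac d{dt}\int\psi\rho^\chi\,d\mu_t=\int_{\spt\psi}\cE\rho\,d\mu_t,\qquad
\cE:=\square(\psi\chi)+\psi\chi\,\frac{(\partial_t+\Delta-|H|^2)\rho}{\rho}.
\]

\begin{proposition}\label{prop:mono}
There is $\tau_0>0$, determined by the data, such that for $0<\tau\le\min\{\tau_0,t_*\}$
\begin{equation}\label{eq:pointwise}
|\cE+\psi D^\chi|\le\tfrac14\psi D^\chi+CP^2 .
\end{equation}
Moreover, Theorem~\ref{thm:A}(i) holds.
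\end{proposition}
\begin{proof}
Put $\kappa=\chi+16\chi''=(1-32a+64a^2v^2)e^{-av^2}$. This function is bounded, and
$\chi+|\chi'|+|\chi''|\le C\kappa$ because $0<a<\frac1{32}$. The chain rule, \eqref{eq:cutoff} and
\eqref{eq:rho} give
\[
\cE=\psi\big(\chi'\,\square v-\chi''|\nabla v|^2-\chi|\cS|^2\big)
-4\zeta\chi'\langle\nabla\zeta,\nabla v\rangle+O(\chi P^2).
\]
By \eqref{eq:v}, $\square v=v/\tau+O(P)$ and $|\nabla v|^2=16|\cS|^2+O(\tau|\cS|^2+P|\cS|+P^2)$. As
$v\chi'\le0$, the leading terms add up to $-\psi D^\chi$. Hence, for a constant $C_1$,
\[
|\cE+\psi D^\chi|\le C_1\kappa\big(\tau\zeta^2|\cS|^2+\zeta|\cS|P+P^2\big)
\le\big(C_1\tau+\tfrac18\big)\psi\kappa|\cS|^2+CP^2 .
\]
Since $\kappa|\cS|^2\le D^\chi$, this is \eqref{eq:pointwise} with $\tau_0=1/(8C_1)$.

Multiplying by $\rho$ and using Proposition~\ref{prop:moment}, we get \eqref{eq:main}. So
$\int\psi\rho^\chi\,d\mu_t-Ct$ is non-increasing and bounded below. It therefore converges, and
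$\int\psi D^\chi\rho\,d\mu_t$ is integrable. Finally
$\tau^2|H|^2\le2\tau^2|\cS|^2+2|\overline\nabla f|^2\le C(|\cS|^2+1)$, so
$\tau^2\int\psi|H|^2\rho\,d\mu_t$ is integrable by Proposition~\ref{prop:moment}.
\end{proof}

\begin{remark}
The smallness of $\tau$ serves only to make the error constant. Since
$C_1\tau\le\frac18+2C_1^2\tau^2$ and $\tau^2|\cS|^2\le2\tau^2|H|^2+C$, the same computation gives the
inequality with the error of \cite{CQZ} on the whole of $[0,t_*)$.
\end{remark}

\subsection{Counting sheets and clearing-out}

\begin{lemma}\label{lem:density}
If $t_*<T$, then $\Theta^\chi(\sigma)\to\#F_{t_*}^{-1}(q)$ as $\sigma\to0$, and
Theorem~\ref{thm:A}(ii) holds.
\end{lemma}
\begin{proof}
The lower bound in Theorem~\ref{thm:A}(ii) follows from the limit by integrating \eqref{eq:main}. In
computing the limit, we may let the constants depend on the smooth flow near the time $t_*$.

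Let $\cK\subset\cQ$ be a compact neighbourhood of $\spt\psi$, and let $\Sigma'$ be the compact set
mapped into $\cK$ at the time $t_*$. For small $\sigma$ the integrand of $\Theta^\chi(\sigma)$ vanishes
outside $\Sigma'$, and $w(\cdot,t_*-\sigma)=w(\cdot,t_*)+O(\sigma)$ near $\Sigma'$. The immersion
$w(\cdot,t_*)$ has finitely many zeros in $\Sigma'$. Outside small disjoint balls about them, the
integrand tends to $0$ uniformly.

On the ball about a zero $x_0$, use the coordinates of \eqref{eq:taylor} at the time $t_*$ and
substitute $x=\sqrt\sigma\,y$. At the time $t_*-\sigma$ we have $|w|/\sqrt\sigma\ge c|y|-1$ and
$f/\sigma\to|y|^2/4$. Thus the density of $\rho\,d\mu_{t_*-\sigma}$ with respect to $dy$ is dominated
by a fixed Gaussian and tends to $(4\pi)^{-n/2}e^{-|y|^2/4}$, whose integral is $1$. By dominated
convergence, it remains to find the limit of $\psi\chi(v)\in[0,1]$ for fixed $y$.

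If $z(x_0,t_*)\ne0$, then $|v|\to\infty$ and the limit is $0$. Otherwise $F_{t_*}(x_0)=q$, so
$\psi\to1$. The image of $L$ is Lagrangian, hence $L^*\overline\beta=0$. By \eqref{eq:projected} and
\eqref{eq:taylor}, this gives $dz=O(|x|^2)$ at the time $t_*$, and so
$u(x,t_*)=z(x,t_*)=O(|x|^3)$. Moreover $\partial_tu=-2\beta(H)-4\theta+4\theta=0$ at $(x_0,t_*)$,
since $\beta$ vanishes at $w=0$. As $u$ is smooth, $u(\sqrt\sigma\,y,t_*-\sigma)=o(\sigma)$. Hence
$v\to0$ and the limit is $1$.
\end{proof}

\begin{lemma}\label{lem:clearing}
For $0\le t<t_*\le T$ and every $R>0$,
\begin{equation}\label{eq:tail}
\int_{\{\max(f,|z|)\ge R\tau\}}\psi\rho^\chi\,d\mu_t\le\frac{C_2}R ,
\end{equation}
with $C_2$ determined by the data. Moreover, Theorem~\ref{thm:A}(iii) holds.
\end{lemma}
\begin{proof}
We have $|z|/\tau\le|v|+C$, and $|v|\chi(v)$ is bounded. Hence $\chi(v)\max(f,|z|)/\tau\le CP$, and
\eqref{eq:tail} follows from Proposition~\ref{prop:moment} by Chebyshev's inequality.

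Take $R=4C_2$ and $c_{\rm cl}=\frac14(4\pi)^{n/2}$. Since $\rho^\chi\le(4\pi\sigma)^{-n/2}$, the
hypothesis of (iii) gives $\Theta^\chi(\sigma)\le\frac14+\frac14$. By (ii),
$\#F_{t_*}^{-1}(q)\le\frac12+C\sigma\le\frac34$, so $F_{t_*}^{-1}(q)$ is empty.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\section{Application to weak tangent flows}\label{sec:weak}

In this section the centre is $(p,T)$, and we prove Theorem~\ref{thm:B}. Let $\Omega_0$ be a constant
$(n,0)$-form on $(\CC^n,J)$ of modulus one on $g_0$-unitary frames. We use the following classical
results.
\begin{itemize}
\item A compact Riemannian manifold embeds isometrically in some $\R^m$ \cite{Nash}.
\item A sequence of integral varifolds in $\R^m$ with locally bounded masses and first variations
subconverges to an integral varifold (Allard; \cite[42.7, 42.8]{Sim}). A stationary integral varifold
has density at least $1$ at every point of its support \cite[\S17]{Sim}.
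\item A sequence of integer multiplicity currents with locally bounded masses and boundary masses
subconverges to an integer multiplicity current (Federer--Fleming; \cite[27.3]{Sim}).
\item The forms $\mathrm{Re}(e^{-\mathrm i\bar\vartheta}\Omega_0)$ have comass one
\cite[Chapter~III, Theorem~1.10]{HL}. An integer multiplicity cycle calibrated by one of them is called
special Lagrangian.
\end{itemize}

\subsection{Reduction to one time slice}
At the time $t=T+\lambda_i^{-2}s$, define on $F_t^{-1}(U_p)$
\begin{gather*}
w_i=\lambda_iw,\qquad u_i=\lambda_i^2u=|s|v,\qquad \mu^i_s=\lambda_i^n\mu_t,\qquad
\fn^i_s=(w_i,u_i,\theta)_\#\mu^i_s,\\
A_R=\{|w_i|<R,\ |u_i|<R\},\qquad e_i=\lambda_i^{-2}\big(1+|H|^2+|\cS|^2\big)+u_i^2 .
\end{gather*}
Let $\nabla^i$ and $\Delta^i$ refer to $\lambda_i^2$ times the induced metric. In estimates on $A_R$, the
time $s$ ranges over a compact interval $[s_1,s_2]\subset(-\infty,0)$, the index $i$ is large, and the
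constants may depend on $R,s_1,s_2$. On $A_R$ the functions $P$, $v$ and $\lambda_i^2z$ are bounded. In
particular $A_R$ is relatively compact in $F_t^{-1}(U_p)$, and $\psi=1$ on it. By \eqref{eq:projected},
\eqref{eq:v} and (F), on $A_R$,
\begin{equation}\label{eq:small}
|\partial_sw_i|+|\nabla^iu_i|+|\nabla^i\theta|\le C\sqrt{e_i},\qquad
|(\partial_s-\Delta^i)u_i|+|(\partial_s-\Delta^i)\theta|\le Ce_i .
\end{equation}

\begin{lemma}\label{lem:energy}
The function $\int\psi|H|^2\rho\,d\mu_t$ is integrable on $[0,T)$. For every $R$,
\begin{equation}\label{eq:energy}
\mu^i_s(A_R)\le C,\qquad
\int_{s_1}^{s_2}\!\!\int_{A_R}(\sqrt{e_i}+e_i)\,d\mu^i_s\,ds\longrightarrow0 .
\end{equation}
Moreover $\fn^i_{s_2}-\fn^i_{s_1}\rightharpoonup0$.
\end{lemma}
\begin{proof}
Since $|\nabla\theta|=|H|$, we have
$\square(\psi\theta^2)\le-2\psi|H|^2+C\zeta|H|+C\le-\psi|H|^2+C$. By \eqref{eq:weighted}, \eqref{eq:rho}
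and Proposition~\ref{prop:moment},
\[
\frac d{dt}\int\psi\theta^2\rho\,d\mu_t\le-\int\psi|H|^2\rho\,d\mu_t+C,
\]
which proves the first assertion.

On $A_R$ we have $d\mu^i_s\le C\psi\rho\,d\mu_t$, which gives the mass bound, and
$\lambda_i^2e_i\le C(1+|H|^2+D^\chi)$. As $ds=\lambda_i^2dt$, the double integral of $e_i$ is at most
\[
C\int_{T+\lambda_i^{-2}s_1}^T\int\psi\,(1+|H|^2+D^\chi)\,\rho\,d\mu_t\,dt .
\]
This is the tail of a convergent integral, so it tends to $0$. The term $\sqrt{e_i}$ is handled by the
Cauchy--Schwarz inequality.

Finally let $\gamma\in C^\infty_c(\CC^n\times\R^2)$, and differentiate $\int\gamma(w_i,u_i,\theta)\,d\mu^i_s$
in $s$. Use \eqref{eq:small} to replace $\partial_su_i$ and $\partial_s\theta$ by Laplacians, and integrate
these by parts. Since $|\nabla^iw_i|\le C$ and $\partial_s\,d\mu^i_s=-\lambda_i^{-2}|H|^2d\mu^i_s$, for $R$
large we obtain
\[
\Big|\frac d{ds}\fn^i_s(\gamma)\Big|\le C\|\gamma\|_{C^2}\int_{A_R}(\sqrt{e_i}+e_i)\,d\mu^i_s .
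\]
The last assertion now follows from \eqref{eq:energy}.
\end{proof}

By \eqref{eq:energy}, a diagonal argument and Fubini's theorem, there are a subsequence and a time
$s_0\in[-2,-1]$ such that, summing over large $i$,
\begin{equation}\label{eq:good}
\sum_i\int_{A_R}(\sqrt{e_i}+e_i)\,d\mu^i_{s_0}<\infty\qquad\text{for every }R .
\end{equation}

\subsection{The cones}
Put $\varrho_s(w)=(4\pi|s|)^{-n/2}e^{-|w|^2/(16|s|)}$. In polar coordinates one sees that the integral of
$\varrho_s$ over an $n$-dimensional cone with vertex $0$ is its vertex density.

\begin{proposition}\label{prop:cones}
Along a further subsequence,
$\fn^i_{s_0}\rightharpoonup\sum_{j=1}^N\|\cC_j\|\otimes\delta_0\otimes\delta_{\bar\theta_j}$, where the
$\bar\theta_j\in[-C_\theta,C_\theta]$ are distinct, the $\cC_j$ are nonzero stationary integral Lagrangian
cones with vertex $0$, and $N$ is bounded in terms of the data. For orientable $\Sigma$, every $\cC_j$
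is a finite sum of special Lagrangian cones.
\end{proposition}
\begin{proof}
We work at the time $s_0$, in the rescaled metric.

\emph{Labels.} If $\Sigma$ is orientable, orient it and let $\vartheta$ be the argument of
$\Omega_0(E)=\Omega_0(E_1,\dots,E_n)$, for an oriented $h$-orthonormal tangent frame $E$ of $w\circ F_t$.
The cubic form of a Lagrangian immersion is symmetric, so for tangent $U$
\[
U\big(\Omega_0(E)\big)=(\nabla^h_U\Omega_0)(E)+\mathrm i\,\langle H,JU\rangle\,\Omega_0(E).
\]
Hence $|\nabla\vartheta|\le|H|+C$ before rescaling. If $\Sigma$ is not orientable, put $\vartheta=0$. In both
cases the \emph{label}
\[
\ell_i=(u_i,\ \theta,\ \cos\vartheta,\ \sin\vartheta)\in\R^4
\]
satisfies $|\nabla^i\ell_i|\le C\sqrt{e_i}$ on $A_R$. Pass to a subsequence along which
$(w_i,\ell_i)_\#\mu^i_{s_0}$ converges to a Radon measure $\fn$ on $\CC^n\times\R^4$.

By Sard's theorem, the coarea formula and \eqref{eq:good}, almost every $c\in\R$ has the following
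properties for $k=1,\dots,4$. It is a regular value of all the components $\ell_i^k$, the hyperplane
$\{\ell^k=c\}$ is $\fn$-null, and $\mathcal H^{n-1}(A_R\cap\{\ell_i^k=c\})\to0$ for every $R$. Call a bounded
open box $B\subset\R^4$ \emph{admissible} if the end points of its sides are such numbers. For an
admissible $B$ put
\[
L_i=\{|w|<r_0/2,\ \ell_i\in B\}\subset\Sigma .
\]
The perimeter of $L_i$ in $\{|w_i|<R\}$ tends to $0$ for every $R$, and
$(w_i)_\#(\mu^i_{s_0}\llcorner L_i)\rightharpoonup\fn(\cdot\times B)$.

\emph{Each admissible box carries a cone.} Let $\iota$ embed $(\{|w|\le r_0/2\},h)$ isometrically in $\R^m$,
with $\iota(0)=0$, and identify $(\CC^n,g_0)$ with the image of $d\iota_0$. The maps $G_i=\lambda_i\iota(w)$
are isometric immersions with $|G_i|\ge|w_i|/C$, and $G_i-w_i\to0$ in $C^1$ on $A_R$. Their mean
curvatures are at most $\lambda_i^{-1}(|H|+C)\le C\sqrt{e_i}$. Thus the integral varifolds $(G_i)_\#L_i$ have
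locally bounded masses, and their first variations tend to $0$ locally in total variation. By Allard's
theorem they subconverge to a stationary integral varifold $V_B$. Its weight is $\fn(\cdot\times B)$, so it
lies in $\CC^n$. Its tangent planes are Lagrangian, because $h=g_0+O(\lambda_i^{-2})$ on $A_R$.

We have $(\overline\nabla f)^\perp=\tau(\cS-H)$ and $\iota(w)=2\,d\iota(\overline\nabla f)+O(|w|^2)$. So
$|G_i^\perp|\le C\sqrt{e_i}$ on $A_R$, and in the limit $\fr$ is tangent to $V_B$ almost everywhere.
Testing stationarity with $\gamma(w/r)\,\fr$, for $\gamma\in C^1_c(\CC^n)$, now shows that
$r^{-n}\int\gamma(w/r)\,d\|V_B\|$ is independent of $r$. Hence $V_B$ is a cone. If it is nonzero, its vertex
density is at least $1$.

\emph{Finitely many labels occur.} The measure $B\mapsto\int_{\CC^n\times B}\varrho_{s_0}\,d\fn$ on $\R^4$ gives
every admissible box the mass $0$ or a mass at least $1$. Its total mass is at most
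$\sup_t\int\psi\rho\,d\mu_t$, which is bounded in terms of the data by Proposition~\ref{prop:moment}. Every
point lies in arbitrarily small admissible boxes, so the same bound holds for the number of points in the
support. Therefore $\fn=\sum_\ell\|V_\ell\|\otimes\delta_\ell$ is a finite sum, where $V_\ell=V_B$ for a small
admissible box $B$ about $\ell$. By \eqref{eq:good}, $\int_{A_R}u_i^2\,d\mu^i_{s_0}\to0$, so every label that
occurs has $\ell^1=0$. Let the $\bar\theta_j$ be the values of $\ell^2$, and put
$\cC_j=\sum_{\ell^2=\bar\theta_j}V_\ell$. Forgetting the last two coordinates, which are bounded, gives the
stated convergence.

\emph{The orientable case.} Let $\ell=(0,\bar\theta_j,\cos\bar\vartheta,\sin\bar\vartheta)$ occur, and let $B$ be
a small admissible box about it. By the Federer--Fleming theorem, the currents $(w_i)_\#[L_i]$ subconverge to
an integer multiplicity cycle $\cT$ with $\|\cT\|\le\|V_\ell\|$. Since $|\Omega_0(E)|\to1$ uniformly on $A_R$,
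for $\gamma\in C^\infty_c(\CC^n)$ we get
\[
\cT\big(\gamma\,\mathrm{Re}(e^{-\mathrm i\bar\vartheta}\Omega_0)\big)
=\lim_i\int_{L_i}\gamma(w_i)\cos(\vartheta-\bar\vartheta)\,d\mu^i_{s_0}=\int\gamma\,d\|V_\ell\| .
\]
The form has comass one, so $\|\cT\|=\|V_\ell\|$ and $\cT$ is calibrated. The calibration determines the
orientation of each tangent plane. Hence $\cT$, like $V_\ell$, is invariant under dilations.
\end{proof}

\subsection{Heights and angles}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:energy}, the limit in Proposition~\ref{prop:cones} is the limit of $\fn^i_s$ for every
$s<0$. Since $\lambda_i^2z=u_i+4|s|\theta+O(\lambda_i^{-2}s^2)$, this proves \eqref{eq:B}. The marginals
converge because $\theta$ is bounded.

The tangent planes of $\cC_j$ are Lagrangian and contain $\fr$, so $\overline\beta$ vanishes on them. Thus
each lift $\cC_j\times\{c\}$ is Legendrian, and its tangent planes project isometrically. Along $\{z=c\}$, a
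compactly supported vector field on $\Hn$ is the horizontal lift of a compactly supported field $Z$ on
$\CC^n$ plus a multiple of $\xi$. As $\xi$ is a Killing field normal to the lift, the tangential divergence
of this field equals that of $Z$. Hence the lift is stationary.

It remains to show that $\nu_{p,T}$ is unique. For $\varpi\in C^2(\R)$, \eqref{eq:weighted} gives
\[
\frac d{dt}\int\varpi(\theta)\psi\rho^\chi\,d\mu_t=\int_{\spt\psi}\Big[\varpi(\theta)\cE
+\psi\chi\,\square\big(\varpi(\theta)\big)-2\varpi'(\theta)\langle\nabla\theta,\nabla(\psi\chi)\rangle\Big]
\rho\,d\mu_t .
\]
We have $|\nabla(\psi\chi)|\le C\zeta(|\cS|+P)$ by \eqref{eq:v}. With \eqref{eq:pointwise}, the bracket is
therefore bounded in absolute value by a multiple of $\psi(D^\chi+|H|^2+|\cS|^2)+P^2$. By
Propositions~\ref{prop:moment} and~\ref{prop:mono} and Lemma~\ref{lem:energy}, the derivative is integrable
up to $T$. So $\int\varpi(\theta)\psi\rho^\chi\,d\mu_t$ has a limit as $t\to T$.

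We evaluate this limit along $t=T-\lambda_i^{-2}$, where
$\rho^\chi\,d\mu_t=\chi(u_i)\varrho_{-1}(w_i)\,d\mu^i_{-1}$. The convergence of $\fn^i_{-1}$ and the tail bound
\eqref{eq:tail} give
\[
\lim_{t\to T}\int\varpi(\theta)\psi\rho^\chi\,d\mu_t=\sum_j\varpi(\bar\theta_j)\int\varrho_{-1}\,d\|\cC_j\|
=\int\varpi\,d\nu_{p,T}.
\]
The left-hand side does not involve the sequence $\lambda_i$.
\end{proof}

\section*{Use of artificial intelligence}
This paper, including its proofs, was written by Claude (Anthropic).

\end{document}
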